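\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\SSS}{\mathbb{S}}

\begin{document}

\title{Bourgeois contact $5$-manifolds:\\ tightness via an embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowden, Gironella and Moreno proved that Bourgeois' contact structure on $V\times\TT^2$ is universally tight for every open book on a closed $3$-manifold $V$. We give a short new proof. We show that the cover $V\times\RR\times\SSS^1$ is an open subset of the contact boundary of a Liouville domain, so that the theorem reduces to the tightness of fillable contact manifolds. The embedding is obtained from one explicit hypersurface in the product of a Lefschetz fibration with $T^*\SSS^1$.
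\end{abstract}

\tableofcontents

\section{Introduction}

Bourgeois \cite{Bo} found a formula that turns a contact open book on a manifold $V$ into a contact structure on $V\times\TT^2$. If the open book has page $\Sigma$ and monodromy $\phi$, we write $BO(\Sigma,\phi)$ for the resulting contact manifold. Throughout this paper $V$ is closed, connected and $3$-dimensional, and $\TT^2=\RR^2/\ZZ^2$.

\medskip
\textbf{Tightness in dimension $5$.}
A contact manifold is \emph{tight} if it contains no overtwisted disc in the sense of Borman--Eliashberg--Murphy \cite{BEM}, and \emph{universally tight} if its universal cover is tight. Overtwisted discs lift to covers, so a contact manifold with a tight cover is itself tight. Our purpose is to give a simple proof of the following result, in which the contact structure on $V$ is allowed to be overtwisted.

\begin{thmintro}[Bowden--Gironella--Moreno \cite{BGM}]\label{thm:A}
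Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, and let $\phi$ be any mapping class of $\Sigma$ relative to the boundary. Then $BO(\Sigma,\phi)$ is universally tight.
\end{thmintro}

Two arguments for tightness are in the literature. The one in \cite{BGM} factors $\phi$ into pseudo-Anosov maps, and uses hyperbolization and hyperbolic Dehn filling to obtain two hypertight Bourgeois manifolds. It then builds a symplectic cobordism from these to $BO(\Sigma,\phi)$ and analyses the bubbling of holomorphic discs in it. The disc, the annulus and the pair of pants are treated separately. Avdek and Zhou \cite{AZ} later proved tightness in all dimensions. They compute the sutured contact homology of the cover $V\times\RR\times\SSS^1$, using holomorphic foliations and Kuranishi structures.

\medskip
\textbf{Embeddings in fillable manifolds.}
The manifold $BO(\Sigma,\phi)$ often has no strong symplectic filling \cite{BGM}. Nevertheless, after one circle is unwrapped it fits inside a fillable manifold. For an integer $L\geq1$, put $\SSS^1_L=\RR/L\ZZ$.

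\begin{thmintro}[Embedding]\label{thm:B}
For all $(\Sigma,\phi)$ as above and all $L\geq 1$, the cover $V\times\RR\times\SSS^1_L$ of $BO(\Sigma,\phi)$ is contactomorphic to an open subset of the boundary of a $6$-dimensional Liouville domain.
\end{thmintro}

The proof of Theorem \ref{thm:B} treats all pages at once. It uses calculus with differential forms, Gray stability, and textbook facts about Dehn twists and Lefschetz fibrations. Theorem \ref{thm:A} then follows in a few lines from two standard results, both of which are also used in \cite{BGM}.
\begin{itemize}
\item[(F)] \emph{The contact boundary of a Liouville domain is tight.} Indeed, an overtwisted contact manifold contains a plastikstufe \cite[Section 10]{BEM}, and a closed contact manifold containing a plastikstufe has no semipositive strong filling \cite{Ni}.
\item[(R)] \emph{The fundamental group of a closed $3$-manifold is residually finite.} This is Hempel's theorem \cite{He} combined with geometrization; see \cite{AFW}.
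\end{itemize}
Holomorphic curves enter only through (F). Statement (R) is needed only to pass from ``tight'' to ``universally tight''.

\medskip
\textbf{Outline of the proof.}
The cover $V\times\RR\times\SSS^1_L$ is an invariant neighbourhood of the closed convex hypersurface $V\times\SSS^1_L$. It is therefore enough to embed this hypersurface, with the correct induced $1$-form, in a fillable manifold.

Write $\phi=\phi_+\phi_-^{-1}$, where $\phi_\pm$ are products of right-handed Dehn twists. Take a Lefschetz fibration $f=x+iy\colon W\to\DD^2$ with real critical values, whose monodromy is $\phi_+$ around the positive ones and $\phi_-$ around the negative ones. Inside the boundary of $W\times D^*\SSS^1_L$, with $p$ the cotangent coordinate, consider the hypersurface
\[
y=px .
\]
Over it, $f$ factors through the map $(x,p)\mapsto x+ipx$. This map preserves orientation where $x>0$ and reverses it where $x<0$. Hence $(x,p)$ defines an open book with monodromy $\phi_+\phi_-^{-1}$, and the hypersurface is the one we want.

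\medskip
\textbf{Related work.}
Several ingredients are borrowed. The cover $V\times\RR\times\SSS^1$, viewed as a neighbourhood of a convex hypersurface, is the object studied in \cite{AZ}; the convex description of Bourgeois manifolds appears earlier in \cite{DG,BGM}. Hern\'andez-Corbato, Mart\'in-Merch\'an and Presas \cite{HMP} proved that small neighbourhoods of contact submanifolds are tight by embedding them in fillable manifolds. Etnyre and Lekili \cite[Section 3]{EL} embed $3$-manifolds in $5$-manifolds by running a loop around the critical values of a Lefschetz fibration in both directions, which produces Dehn twists of both signs. Our figure eight is an instance of their device. Lemmas \ref{lem:unique}--\ref{lem:form} are standard, and are proved here for completeness. To our knowledge, Proposition \ref{prop:main} and Theorem \ref{thm:B} are new.

\section{The Bourgeois construction}

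For a $1$-form $\alpha$ and a map $\Phi=(\Phi_1,\Phi_2)$ to $\RR^2$, consider the $3$-form (cf.\ \cite{LMN})
\[
\Omega(\alpha,\Phi)=\alpha\wedge d\Phi_1\wedge d\Phi_2+d\alpha\wedge(\Phi_1\,d\Phi_2-\Phi_2\,d\Phi_1).
\]
When $\alpha$ and $\Phi$ are defined on the $3$-manifold $V$, the $1$-form
\[
\beta=\alpha+\Phi_1\,dq_1-\Phi_2\,dq_2
\]
on $V\times\TT^2$ satisfies $\beta\wedge d\beta^2=2\,\Omega(\alpha,\Phi)\wedge dq_1\wedge dq_2$.

\begin{definition}
We call $(\alpha,\Phi)$ a \emph{Bourgeois pair} on $V$ if $\Omega(\alpha,\Phi)$ is nowhere zero, or equivalently if $\beta$ is a contact form.
\end{definition}

We do not ask $\alpha$ to be a contact form. Let $B=\Phi^{-1}(0)$, and write $\Phi=re^{i\theta}$ away from $B$. Then
\begin{equation}\label{eq:polar}
\Omega(\alpha,\Phi)=
\begin{cases}
\alpha\wedge d\Phi_1\wedge d\Phi_2&\text{at points of }B,\\
r^3\,d(\alpha/r)\wedge d\theta&\text{on }V\setminus B.
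\end{cases}
\end{equation}
For a Bourgeois pair, $0$ is therefore a regular value of $\Phi$, the map $\theta$ is a submersion, and $d(\alpha/r)$ is an area form on its fibres. In particular $B\neq\emptyset$, by Stokes' theorem. So $(B,\theta)$ is an open book, whose pages we orient by $d(\alpha/r)$. The pages are connected, because $V\setminus B$ is connected and $\theta$ has degree $\pm1$ on a meridian of $B$.

Bourgeois \cite{Bo} obtains such a pair from any contact open book with page $\Sigma$ and monodromy $\phi$, and $BO(\Sigma,\phi)$ is by definition $(V\times\TT^2,\ker\beta)$. The next lemma (cf.\ \cite{LMN,BGM}) allows us to use any Bourgeois pair with this page and monodromy.

\begin{lemma}\label{lem:unique}
Suppose that two Bourgeois pairs, on $V$ and $V'$, have the same oriented page and the same monodromy. Then, for every $L$, the associated contact structures on $V\times\RR\times\SSS^1_L$ and $V'\times\RR\times\SSS^1_L$ are contactomorphic.
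\end{lemma}

\begin{proof}
Call the pairs $(\alpha,\Phi)$ and $(\alpha',\Phi')$. Each binding has a tubular neighbourhood on which $\Phi$, respectively $\Phi'$, is the projection to a small disc, and the complements are mapping tori with the same monodromy. So we may identify $V'$ with $V$ in such a way that $\Phi'=\Phi$ near $B=B'$, that $\theta'=\theta$, and that the orientations of the pages agree.

Then $\Phi=h\Phi'$ for a smooth function $h>0$. Replacing $(\alpha',\Phi')$ by $(h\alpha',h\Phi')$ does not change the contact structure, so we may assume $\Phi'=\Phi$. By \eqref{eq:polar}, the volume forms $\Omega(\alpha,\Phi)$ and $\Omega(\alpha',\Phi)$ have the same sign. Since $\Omega$ is linear in its first argument, $((1-t)\alpha+t\alpha',\Phi)$ is a Bourgeois pair for all $t\in[0,1]$. Gray stability gives an isotopy of $V\times\TT^2$ carrying one contact structure to the other, and an isotopy lifts to every cover.
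\end{proof}

\textbf{Invariant neighbourhoods.}
We also need a form of Giroux's neighbourhood lemma for convex hypersurfaces \cite{Gi}; compare the appendix of \cite{CN}. The point is that the neighbourhood it provides is infinitely thick.

\begin{lemma}\label{lem:nbhd}
Let $H$ be a closed connected hypersurface in a $5$-manifold $M$ with contact form $\gamma$, and let $\eta$ be the pull-back of $\gamma$ to $H$. Suppose that $u\colon H\to\RR$ is a function such that $\eta+u\,dq$ is a contact form on $H\times\RR$. Then $(H\times\RR,\ker(\eta+u\,dq))$ is contactomorphic to an open subset of $(M,\ker\gamma)$.
\end{lemma}

\begin{proof}
The hypothesis says that $u\,d\eta^2+2\,\eta\wedge du\wedge d\eta$ is a volume form on $H$. Extend $u$ to a function $G$ on $M$ with compact support in a tubular neighbourhood $U$ of $H$. Let $X$ be the contact vector field with $\gamma(X)=G$. Since $\iota_Xd\gamma+dG$ is a multiple of $\gamma$, we have
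\[
\iota_X(\gamma\wedge d\gamma^2)=G\,d\gamma^2+2\,\gamma\wedge dG\wedge d\gamma .
\]
This restricts on $H$ to the volume form above, so $X$ is transverse to $H$. It follows that $H$ cuts $U$ into two sides, and that $X$ crosses $H$ in one direction only. Flow lines starting in $U$ stay in $U$, so each of them meets $H$ at most once.

Let $\varphi_q$ be the flow of $X$, which is complete. By the above, $F(z,q)=\varphi_q(z)$ is an injective local diffeomorphism $H\times\RR\to M$. Along $H\times\{0\}$ we have $F^*\gamma=\eta+u\,dq$. The kernels of these two forms are both invariant under translation in $q$, so they agree everywhere.
\end{proof}

\section{Factorizing the monodromy}\label{sec:fact}

A simple closed curve $c$ in the interior of $\Sigma$ is \emph{allowable} if every component of $\Sigma\setminus c$ meets $\partial\Sigma$. Let $P$ be the set of mapping classes, relative to the boundary, that are (possibly empty) products of right-handed Dehn twists along allowable curves.

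\begin{lemma}\label{lem:fact}
Every mapping class can be written as $\phi=\phi_+\phi_-^{-1}$ with $\phi_\pm\in P$.
\end{lemma}

\begin{proof}
The monoid $P$ is invariant under conjugation. The identity $ab^{-1}cd^{-1}=a(b^{-1}cb)(db)^{-1}$ then shows that $PP^{-1}$ is a subgroup. By the Dehn--Lickorish theorem, the mapping class group is generated by Dehn twists \cite[Chapter 4]{FM}, so it is enough to check that every right-handed twist lies in $P$.

A curve that is not allowable is the whole boundary of a subsurface, say of genus $m$. If $m=0$, the twist along it is trivial. Otherwise the chain relation \cite[Proposition 4.12]{FM} writes this twist as $(\tau_1\cdots\tau_{2m})^{4m+2}$, where the $\tau_j$ are right-handed twists along non-separating curves.
\end{proof}

\textbf{The Lefschetz fibration.}
Fix such a factorization, and let $\DD^2\subset\CC$ be the closed unit disc. The vanishing cycles of a Lefschetz fibration over a disc can be prescribed arbitrarily \cite[Section 8.2]{GS}. So there is a smooth Lefschetz fibration
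\[
f=x+iy\colon W\to\DD^2
\]
on a compact oriented $4$-manifold with corners, with $f^{-1}(0)=\Sigma$ and with the following properties.
\begin{itemize}
\item The critical points have distinct values, which are real and lie in $(-\frac12,0)\cup(0,\frac12)$. Near each critical point, $f=\mathrm{const}+z_1z_2$ in oriented complex coordinates. The vanishing cycles are allowable.
\item The boundaries of the fibres have a collar $(-\delta,0]\times\partial\Sigma\times\DD^2$ on which $f$ is the projection. We write $s$ for the first coordinate, and $b$ for a positively oriented angular coordinate on $\partial\Sigma$.
\item Let $\ell_\pm$ be a simple loop in $\{\pm x\geq0\}$, based at $0$, that goes counterclockwise around all the critical values in that half-plane. The monodromy along $\ell_\pm$, relative to the collar, is $\phi_\pm$.
\end{itemize}
Put $\sigma=\frac12(x\,dy-y\,dx)$. The next lemma is the exact version of the patching argument of Thurston \cite{Th} and Gompf \cite[Section 10.2]{GS}.

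\begin{lemma}\label{lem:form}
After decreasing $\delta$, there are a $1$-form $\lambda$ on $W$ and a constant $K>0$ such that:
\begin{enumerate}
\item[(a)] $\lambda=e^s\,db$ on the collar;
\item[(b)] $d\lambda$ is positive on $\ker df$ at every regular point of $f$;
\item[(c)] the form $\lambda_K=\lambda+Kf^*\sigma$ has symplectic differential, and its Liouville vector field $Z$ satisfies $ds(Z)=1$ on the collar and $d|f|^2(Z)>0$ on $\{|f|\geq\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $1$-form $\lambda_0$ on $W$ that equals $e^s\,db$ on a smaller collar, and is a primitive of the standard K\"ahler form of $\CC^2$ near each critical point. Given $z\in\DD^2$, let $F$ be the fibre $f^{-1}(z)$ with its boundary and its node, if any, removed. The form $d\lambda_0$ is positive on $F$ outside a compact set. By allowability, every component of $F$ reaches the boundary, so by Stokes' theorem $d\lambda_0$ has positive integral over it. Hence $F$ has an area form that agrees with $d\lambda_0$ outside a compact set and has the same integral over each component. This area form equals $d(\lambda_0+\nu_z)$ for a compactly supported $1$-form $\nu_z$ on $F$.

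Extend $\nu_z$ to $W$ so that it vanishes near the critical points and near the boundaries of the fibres. Then $d(\lambda_0+\nu_z)$ is positive on the regular parts of all fibres over a neighbourhood of $z$. Near the critical points this holds because the fibres are complex curves, and elsewhere it holds by compactness. Choose a finite partition of unity $(\rho_j)$ on $\DD^2$ subordinate to such neighbourhoods of points $z_j$. The form $\lambda=\lambda_0+\sum_j(\rho_j\circ f)\,\nu_{z_j}$ satisfies (b), and it satisfies (a) on a smaller collar.

For (c), we compute
\begin{align*}
d\lambda_K^2&=d\lambda^2+2K\,d\lambda\wedge dx\wedge dy,\\
\tfrac12\,d|f|^2(Z)\;d\lambda_K^2=d|f|^2\wedge\lambda_K\wedge d\lambda_K&=d|f|^2\wedge\lambda\wedge d\lambda+K|f|^2\,d\lambda\wedge dx\wedge dy .
\end{align*}
The form $d\lambda\wedge dx\wedge dy$ is positive away from the critical points, and $d\lambda^2$ is positive near them. So for large $K$ the first line is positive on $W$, and the second is positive on the compact set $\{|f|\geq\frac12\}$, which contains no critical point. On the collar, $Z=\partial_s+\frac12(x\partial_x+y\partial_y)$.
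\end{proof}

\section{Proof of tightness in dimension $5$}

We keep the notation of Section \ref{sec:fact}.

\medskip
\textbf{A fillable contact manifold.}
Choose smooth functions $\chi\colon(-\delta,0]\to[0,\infty)$ and $\kappa\colon[0,\infty)\to[0,\infty)$ such that
\begin{itemize}
\item $\chi(s)=0$ for $s\leq-\delta/2$, \ $\chi'(s)>0$ for $s>-\delta/2$, \ and $\chi(0)=2$;
\item $\kappa(t)=0$ for $t\leq\frac12$, \ $\kappa'(t)>0$ for $t>\frac12$, \ and $\kappa(1)=2$.
\end{itemize}
We view $\chi$ as a function on $W$ that vanishes outside the collar, and set
\[
\psi=\chi+\kappa(|f|)\colon W\to[0,\infty).
\]
Then $\psi\geq2$ on $\partial W$. By Lemma \ref{lem:form}(c), we have $d\psi(Z)\geq0$, with strict inequality where $\psi>0$.

Give $W\times\RR\times\SSS^1_L$, with last two coordinates $(p,q_2)$, the Liouville form $\lambda_K-p\,dq_2$. Its Liouville vector field is $Z+p\,\partial_p$. The derivative of $\psi+p^2$ along this field is $d\psi(Z)+2p^2$, which is positive where $\psi+p^2=1$. So $\{\psi+p^2\leq1\}$ is a Liouville domain. Its boundary and contact form are
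\[
M=N\times\SSS^1_L,\qquad N=\{\psi+p^2=1\}\subset W\times\RR,\qquad \gamma=(\lambda_K-p\,dq_2)|_M .
\]

\medskip
\textbf{The hypersurface.}
Define
\[
V_0=\{(w,p)\in N: y(w)=p\,x(w)\},\qquad \alpha=\lambda_K|_{V_0},\qquad\Phi=(x,p).
\]

\begin{proposition}\label{prop:main}
The set $V_0$ is a closed connected $3$-dimensional submanifold of $N$, and $(\alpha,\Phi)$ is a Bourgeois pair on $V_0$ with page $\Sigma$ and monodromy $\phi_+\phi_-^{-1}$.
\end{proposition}

\begin{proof}
On the $(x,p)$-plane, put
\[
g(x,p)=x+ipx\in\CC,\qquad k(x,p)=\kappa\big(|x|\sqrt{1+p^2}\,\big)+p^2 .
\]
On $\{y=px\}\subset W\times\RR$ we have $f=g\circ\Phi$ and $\psi+p^2=\chi+k\circ\Phi$. The radial derivative $xk_x+pk_p$ is non-negative, and it is positive where $k>0$. So $\{k\leq1\}$ is a star-shaped disc, whose boundary $C=\{k=1\}$ is transverse to the rays from the origin. Note that $g$ maps this disc into the interior of $\DD^2$.

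\smallskip
\emph{The contact condition.} Let $Y\subset\{y=px\}$ be the set of pairs $(w,p)$ such that $w$ is an interior point of $W$ and a regular point of $f$. At such points $dx$, $dp$ and $d(y-px)$ are linearly independent. So $Y$ is a $4$-manifold, and $\Phi\colon Y\to\RR^2$ is a submersion whose fibres are open subsets of fibres of $f$. By Lemma \ref{lem:form}(b),
\[
\mu=d\lambda\wedge dx\wedge dp
\]
is a volume form on $Y$.

The compact set $V_0$ lies in $Y$. Indeed, at a critical point of $f$ we have $y=0$, $x\neq0$ and $\psi=0$, so the equation $y=px$ forces $\psi+p^2=0$. Thus $V_0$ is the level set $\{\chi+k=1\}$ in $Y$. Now
\[
\Omega(\lambda,\Phi)=\lambda\wedge dx\wedge dp+d\lambda\wedge(x\,dp-p\,dx),
\]
and $\lambda=e^s\,db$ on the support of $\chi$. Hence, on $Y$,
\begin{equation}\label{eq:key}
d(\chi+k)\wedge\Omega(\lambda,\Phi)=\big(\chi'(s)+xk_x+pk_p\big)\,\mu .
\end{equation}
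The coefficient is positive on $V_0$, because at each point of $V_0$ either $\chi>0$ or $k>0$. So $V_0$ is a regular level set, and $\Omega(\lambda,\Phi)$ restricts to a volume form on it.

Finally, $\alpha-\lambda=K\,\Phi^*g^*\sigma$ on $V_0$. The form $\Omega(\alpha-\lambda,\Phi)$ is therefore the pull-back of a $3$-form on $\RR^2$, and so it vanishes. Hence $\Omega(\alpha,\Phi)=\Omega(\lambda,\Phi)$ is a volume form on $V_0$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15,>=stealth]
\draw[gray] (-1.3,0)--(1.3,0) node[right,black]{$x$};
\draw[gray] (0,-1.2)--(0,1.2) node[above,black]{$p$};
\draw[thick] (0,0) circle (1);
\draw[thick,->] (1,-0.02)--(1,0.08);
\draw[thick,->] (-1,0.02)--(-1,-0.08);
\node at (0.95,0.9) {$C$};
\draw[->] (2,0)--(2.7,0) node[midway,above]{$g$};
\begin{scope}[xshift=4.8cm]
\draw[thick,domain=0:360,samples=100,smooth,variable=\t] plot ({1.5*cos(\t)},{1.5*cos(\t)*sin(\t)});
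\draw[thick,->] (1.5,-0.02)--(1.5,0.08);
\draw[thick,->] (-1.5,-0.02)--(-1.5,0.08);
\foreach \a in {-1.05,-0.65,0.65,1.05} {\node at (\a,0) {$\times$};}
\node at (1.05,1.05) {$\phi_+$};
\node at (-1.05,1.05) {$\phi_-^{-1}$};
\end{scope}
\end{tikzpicture}
\caption{The circle $C$ and its image under $g$. The crosses are the critical values of $f$.}
\label{fig:eight}
\end{figure}

\smallskip
\emph{The open book.} We split $V_0$ into two pieces.
\begin{itemize}
\item The piece $V_0\cap\{\chi>0\}$ lies in the collar, where the equation $\chi(s)=1-k(x,p)$ determines $s$. It is therefore $\partial\Sigma\times\{k<1\}$, and $\Phi$ is the projection to the second factor.
\item The piece $V_0\cap\{\chi=0\}$ is mapped by $\Phi$ to $C$. It is the pull-back, under $g|_C$, of the surface bundle obtained from $f$ by deleting the part $\{s>-\delta/2\}$ of the collar.
\end{itemize}
The two pieces are glued using the product structure of the collar. So $V_0$ is connected, and $\Phi$ defines the open book whose page is $\Sigma$ and whose monodromy is that of $f$ along the loop $g|_C$, with $C$ run counterclockwise. The orientation of the page is the given one: on the second piece $\Phi$ is constant along each page, so $d(\alpha/r)$ restricts there to $d\lambda/r$.

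It remains to identify the loop $g|_C$; see Figure \ref{fig:eight}. The map $g$ collapses the $p$-axis to $0$ and fixes the $x$-axis pointwise. It restricts to a diffeomorphism of each open half-plane $\{\pm x>0\}$, with Jacobian $x$. The circle $C$ meets the $x$-axis at two points $\pm x_0$ with $x_0>\frac12$. So $g|_C$ is a figure eight. Its right lobe goes counterclockwise around the positive critical values, and its left lobe goes clockwise around the negative ones. The monodromy is therefore $\phi_+\phi_-^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Factor $\phi=\phi_+\phi_-^{-1}$ by Lemma \ref{lem:fact}, and construct $M$ and $V_0$ as above. On the hypersurface $H=V_0\times\SSS^1_L$ of $M$, the contact form $\gamma$ pulls back to $\eta=\alpha-p\,dq_2$. By Proposition \ref{prop:main},
\[
\eta+x\,dq_1=\alpha+\Phi_1\,dq_1-\Phi_2\,dq_2
\]
is a contact form on $H\times\RR$. By Lemma \ref{lem:nbhd} with $u=x$, this contact manifold is contactomorphic to an open subset of $M$. By Lemma \ref{lem:unique}, it is also contactomorphic to the cover $V\times\RR\times\SSS^1_L$ of $BO(\Sigma,\phi)$.
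\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:B} and (F), the cover $V\times\RR\times\SSS^1_L$ is tight for every Bourgeois pair and every $L$. In particular $BO(\Sigma,\phi)$ is tight.

Suppose that the universal cover $\widetilde V\times\RR^2$ contains an overtwisted disc. The disc is compact, so it lies in $A\times(-L/2,L/2)^2$ for some relatively compact open set $A\subset\widetilde V$ and some integer $L$. Only finitely many non-trivial elements $a\in\pi_1(V)$ satisfy $aA\cap A\neq\emptyset$. By (R), some finite-index subgroup $\Gamma\subset\pi_1(V)$ contains none of them. Then $A$ embeds in the closed manifold $V'=\widetilde V/\Gamma$, and so the overtwisted disc embeds in $V'\times\RR\times\SSS^1_L$. But the pull-back of a Bourgeois pair on $V$ is a Bourgeois pair on $V'$, so this manifold is tight. This is a contradiction.
\end{proof}

\section{Further discussion and open questions}

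Every $\TT^2$-invariant $1$-form on $V\times\TT^2$ can be written as $\alpha+\Phi_1\,dq_1-\Phi_2\,dq_2$. The proofs above therefore apply to all $\TT^2$-invariant contact forms on $V\times\TT^2$. They also show that every relatively compact open subset of the universal cover embeds in a Liouville fillable contact manifold.

The argument is specific to dimension $5$ and does not recover the higher-dimensional theorem of \cite{AZ}. The main obstacle is Lemma \ref{lem:fact}, which relies on the fact that mapping class groups of surfaces are generated by Dehn twists.

\begin{question}
For a Bourgeois manifold of dimension at least $7$, does the cover $V\times\RR\times\SSS^1$ always embed as an open subset of a Liouville fillable contact manifold?
\end{question}

\end{document}
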